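\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\O}{\mathcal{O}}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Unipotent Factorization]%
{A Short Proof of Unipotent Factorization for Holomorphic Vector Bundle Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ioni\c t\u a and Kutzschebauch showed that the null-homotopic special holomorphic automorphisms of a rank $2$ vector bundle over a Stein space are finite products of unipotent ones. We give a short proof, which works in every rank and assumes no earlier factorization theorem.
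\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $E \to X$ be a holomorphic vector bundle of rank $r$ over a Stein space $X$. Our Stein spaces are second countable, finite dimensional and reduced. This is the setting of \cite{IoK}, compare \cite[\S 7]{HK}; reducedness is removed in Remark \ref{rem:nonreduced}. We write $\SAut(E)$ for the bundle of the groups $\SL(E_x)$ and $\End^0(E)$ for the bundle of their Lie algebras. Sections of $\SAut(E)$ are called \textit{special automorphisms}. Such a section $F$ is \textit{unipotent} if $F(x) - \Id$ is nilpotent for every $x$. It is \textit{null-homotopic} if a homotopy of continuous sections of $\SAut(E)$ joins it to $\Id$.

We prove the following theorem. The case $r=2$ is the main theorem of Ioni\c t\u a and Kutzschebauch \cite[Theorem 1.1]{IoK}.

\begin{Thm}\label{thm:main}
Let $E$ be a holomorphic vector bundle of rank $r$ over a Stein space $X$. A special holomorphic automorphism $F$ of $E$ is a finite product
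\[F = u_1 \cdot u_2 \cdots u_K\]
of unipotent holomorphic automorphisms if and only if it is null-homotopic. In that case one can arrange that $(u_j - \Id)^2 = 0$ for all $j$.
\end{Thm}

For the trivial bundle one asks for a factorization of a map $X \to \SL_r(\C)$ into elementary matrices. Vaserstein \cite{Vas} found one for null-homotopic continuous maps, using the uniform homotopies of Calder and Siegel \cite{CS}. His method is still the usual one, see \cite{HT}. The holomorphic question was raised by Gromov \cite{Gro} and answered by Ivarsson and Kutzschebauch \cite{IK}. Continuous automorphisms of nontrivial bundles were treated by Hultgren and Wold \cite{HW}. For holomorphic automorphisms of nontrivial bundles, the only proof known to us is that of \cite{IoK}, and it is confined to rank $2$. The subject is surveyed in \cite{HK}.

The proof in \cite{IoK} first splits $F$ into factors that agree with the identity to high order along hypersurfaces, by means of the Oka principle of Forster and Ramspott \cite{FR}. Each factor is then decomposed continuously, which takes a relative version of the Calder--Siegel theorem and a special Whitehead lemma. A second Oka principle makes this decomposition holomorphic, after an analysis of a fibration that degenerates over the hypersurface.

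Our proof needs neither Oka pairs, nor uniform homotopies, nor a degenerating fibration. Apart from textbook facts such as Cartan's Theorem B, it quotes one result, Gromov's Oka principle (Theorem \ref{thm:oka}), which is a special case of the second Oka principle used in \cite{IoK}. There are two steps.

In Section \ref{sec:trivial} we treat the trivial bundle. The results here are those of \cite{Vas} and \cite{IK}, and we give short, complete proofs. For continuous maps, the point is that every single path in $\SL_r(\C)$ factors with a fixed number of elementary matrices. A partition of unity does the rest, by the change of the time variable familiar from the theory of fibrations \cite{Dold} and also used in \cite[\S 4.1]{IoK}. For holomorphic maps we keep the plan and the vector fields of \cite{IK}, but we prescribe one matrix entry instead of a whole row. This leaves a single equation and nothing to stratify.

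In Section \ref{sec:bundles} we reduce the general case to the trivial bundle over $X \times \C$. We make the null-homotopy holomorphic in a time variable that runs through $\C$. After that, both the splitting of $F$ and the factorization of the pieces are algebraic identities. This step adapts the patching and dilation argument of Quillen \cite{Qui} and Suslin \cite{Sus} for polynomial rings. A version of their argument for transvections of projective modules with a free summand is due to Bak, Basu and Rao \cite{BBR}.

Since $\Id + N = \exp N$ when $N^2 = 0$, the corollary on exponentials in \cite{IoK} (see also \cite{DK}) extends to every rank.

\begin{Cor}
Every null-homotopic special holomorphic automorphism of a holomorphic vector bundle $E$ over a Stein space is a finite product of exponentials of holomorphic sections of $\End^0(E)$.
\end{Cor}

\section{Preliminaries}
\label{sec:prelim}

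\begin{Def}
A holomorphic map $h \colon Z \to Y$ of complex spaces is a \textit{submersion} if, near each point of $Z$, it is isomorphic over $Y$ to a projection $U \times U' \to U$, with $U \subset Y$ and $U' \subset \C^p$ open. A \textit{dominating spray} for $h$ consists of a holomorphic vector bundle $V \to Z$ and a holomorphic map $\sigma \colon V \to Z$ with the following property. For each $z \in Z$, the restriction $\sigma|_{V_z}$ takes values in the fibre of $h$ through $z$, sends $0$ to $z$, and is a submersion into that fibre at $0$.
\end{Def}

The next theorem goes back to Gromov \cite{Gro}. For Stein spaces it is a special case of \cite[Theorem 8.3]{For}; see also \cite{FP}.

\begin{Thm}\label{thm:oka}
Let $h \colon Z \to Y$ be a holomorphic submersion onto a Stein space, and suppose that $h$ has a dominating spray. Let $Y' \subset Y$ be a closed analytic subset, possibly empty. Then every continuous section of $h$ whose restriction to $Y'$ is holomorphic is homotopic to a holomorphic section, by a homotopy of sections that is constant on $Y'$.
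\end{Thm}

We also need a standard fact of dimension theory (see \cite{Ost}), and we recall its usual proof.

\begin{Lem}\label{lem:cover}
Every open cover of a Stein space $Y$ of dimension $m$ is refined by an open cover that is the union of $2m+1$ families, each consisting of pairwise disjoint sets.
\end{Lem}

\begin{proof}
The space $Y$ is metrizable and has covering dimension $2m$. So there is a locally finite partition of unity $(\lambda_\alpha)$, subordinate to the cover, with at most $2m+1$ functions nonzero at each point. For a set $J$ of indices with $1 \le |J| \le 2m+1$, put
\[V_J = \{ y : \lambda_\alpha(y) > 0 \text{ and } \lambda_\alpha(y) > \lambda_\beta(y) \text{ for all } \alpha \in J,\ \beta \notin J \}.\]
These open sets cover $Y$ and refine the given cover. Distinct sets $J$ of equal cardinality give disjoint sets $V_J$.
\end{proof}

An \textit{elementary matrix} $e_{ij}(t)$, $i \ne j$, is obtained from the identity matrix $I$ by putting $t$ in position $(i,j)$. A \textit{word} of length $L$ is a map
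\[W \colon \C^L \to \SL_r(\C), \qquad W(z) = e_{i_1 j_1}(z_1) \cdots e_{i_L j_L}(z_L).\]
Its entries are affine in each variable separately. We call a map $Y \to \SL_r(\C)$ \textit{continuously elementary} if it equals $W \circ \zeta$ for some word $W$ and some continuous $\zeta \colon Y \to \C^L$, and \textit{holomorphically elementary} if $\zeta$ can be taken holomorphic. Both classes of maps are closed under products and inverses.

For $g \in \SL_r(\C)$ with upper left entry $g_{11} = 1$, we have in block form
\begin{equation}\label{eq:schur}
g = \begin{pmatrix} 1 & b \\ c & d \end{pmatrix}
= \begin{pmatrix} 1 & 0 \\ c & I \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ 0 & S(g) \end{pmatrix}
\begin{pmatrix} 1 & b \\ 0 & I \end{pmatrix},
\end{equation}
where $S(g) = d - cb \in \SL_{r-1}(\C)$. Each outer factor is a product of $r-1$ elementary matrices, whose parameters are the entries of $c$ or $b$.

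\section{Factorization for the Trivial Bundle}
\label{sec:trivial}

In this section $Y$ is a Stein space of dimension $m$. We prove the theorem of Ivarsson and Kutzschebauch \cite{IK}.

\begin{Thm}\label{thm:trivial}
Every null-homotopic holomorphic map $g \colon Y \to \SL_r(\C)$ is holomorphically elementary.
\end{Thm}

\subsection{The Continuous Factorization}
\label{ssec:continuous}

We first factor a homotopy locally in $Y$, but for all times at once.

\begin{Lem}\label{lem:local}
There is a word $W$ of length $L = 2(r^2+r-2)$, depending only on $r$, with the following property. If $H \colon Y \times [0,1] \to \SL_r(\C)$ is continuous, then each $y_0 \in Y$ has a neighborhood $U$ such that $H = W \circ \zeta$ on $U \times [0,1]$ for some continuous $\zeta \colon U \times [0,1] \to \C^L$.
\end{Lem}

\begin{proof}
Let $\Omega \subset \SL_r(\C)$ be the set of matrices whose leading principal minors are all nonzero. Gaussian elimination shows that the inclusion $\Omega \to \SL_r(\C)$ is holomorphically elementary. Indeed, for $r \ge 2$ and $g \in \Omega$, the matrix
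\[g' = e_{12}(1 - g_{11}) \cdot e_{21}\Bigl(\frac{1 - g_{21}}{g_{11}}\Bigr) \cdot g\]
has $g'_{11} = 1$, and its leading principal minors of order at least $2$ are those of $g$. By \eqref{eq:schur} these are the leading principal minors of $S(g')$, so we can continue with $S(g')$. We obtain a word $W_0$ of length $\sum_{k=2}^r 2k = r^2+r-2$ and a holomorphic map $\eta$ on $\Omega$ with $W_0(\eta(g)) = g$.

The set $\Omega$ contains $I$, and its complement is a proper analytic subset of the connected manifold $\SL_r(\C)$. Hence $\Omega$ meets every connected open set in a dense, path connected set, and so every path in $\SL_r(\C)$ is a uniform limit of paths in $\Omega$. Choose a path $\gamma$ in $\Omega$ so close to $H(y_0, \cdot)$ that $\gamma(t)^{-1} H(y_0,t) \in \Omega$ for all $t$. Since $[0,1]$ is compact, the same holds with $y_0$ replaced by any $y$ in some neighborhood $U$. On $U \times [0,1]$ we then have
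\[H(y,t) = W_0\bigl(\eta(\gamma(t))\bigr) \cdot W_0\bigl(\eta(\gamma(t)^{-1} H(y,t))\bigr).\]
Thus we can take $W(z,z') = W_0(z) W_0(z')$.
\end{proof}

This gives Vaserstein's theorem \cite{Vas} for $Y$.

\begin{Prop}\label{prop:continuous}
Every null-homotopic continuous map $g \colon Y \to \SL_r(\C)$ is continuously elementary.
\end{Prop}

\begin{proof}
Let $H$ be a homotopy with $H(\cdot,0) = I$ and $H(\cdot,1) = g$, and put $k = 2m+1$. By Lemmas \ref{lem:cover} and \ref{lem:local} we have $Y = U_1 \cup \dots \cup U_k$, where each $U_i$ is a disjoint union of open sets over which $H$ factors through one and the same word $W$. So $H = W \circ \zeta_i$ on $U_i \times [0,1]$, with $\zeta_i$ continuous.

Take a partition of unity $\chi_1, \dots, \chi_k$ on $Y$ with $\supp \chi_i \subset U_i$. Take continuous functions $\psi_i$ on $Y$ with $\supp \psi_i \subset U_i$ and $\psi_i = 1$ on $\supp \chi_i$. Extend $\psi_i \zeta_i$ by zero and put $H_i = W \circ (\psi_i \zeta_i)$. This map is continuously elementary on all of $Y \times [0,1]$. With $\tau_0 = 0$ and $\tau_i = \chi_1 + \dots + \chi_i$, we have
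\[H(y,\tau_{i-1}(y))^{-1} H(y,\tau_i(y)) = H_i(y,\tau_{i-1}(y))^{-1} H_i(y,\tau_i(y))\]
for every $y \in Y$. Indeed, if $\chi_i(y) \neq 0$ then $H_i(y,\cdot) = H(y,\cdot)$, and if $\chi_i(y) = 0$ then both sides equal $I$. The right hand sides are continuously elementary. The product of the left hand sides for $i = 1, \dots, k$ is $H(y,0)^{-1} H(y,1) = g(y)$.
\end{proof}

\subsection{Application of the Oka Principle to One Matrix Entry}
\label{ssec:holomorphic}

The vector fields in the next lemma are taken from \cite{IK}.

\begin{Lem}\label{lem:spray}
Let $P(y,z)$ be a holomorphic function on $Y \times \C^L$ that is affine in each $z_i$ separately, and write $P_i = \partial P / \partial z_i$. Then the projection of
\[Z = \{ (y,z) : P(y,z) = 1 \text{ and } P_i(y,z) \ne 0 \text{ for some } i \}\]
to $Y$ is a submersion with a dominating spray.
\end{Lem}

\begin{proof}
Where $P_i \ne 0$, we can solve $P = 1$ for $z_i$. There $Z$ is a graph over an open subset of $Y \times \C^{L-1}$, so the projection is a submersion. At these points the vector fields
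\[\Theta_{ij} = P_i \frac{\partial}{\partial z_j} - P_j \frac{\partial}{\partial z_i}, \qquad j \ne i,\]
span the tangent space of the fibre.

For fixed $i \neq j$, write $P = \alpha + \beta z_i + \gamma z_j + \delta z_i z_j$ with coefficients independent of $z_i$ and $z_j$. The flow of $\Theta_{ij}$ is given by the linear equations
\[\dot z_j = \beta + \delta z_j, \qquad \dot z_i = -\gamma - \delta z_i,\]
all other variables being constant. So it exists for all complex times, and it is holomorphic in the time and in the initial point $(y,z) \in Y \times \C^L$. It preserves $y$ and $P$, and it fixes each common zero of $P_1, \dots, P_L$. Hence it preserves $Z$. The composition of the flows of all the $\Theta_{ij}$, $i<j$, each with its own time variable, is a dominating spray $Z \times \C^{L(L-1)/2} \to Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
We use induction on $r$, the case $r = 1$ being trivial. Let $r \ge 2$. By Proposition \ref{prop:continuous} there are a word $W'$ and a continuous map $\zeta'$ with $g \cdot W'(\zeta') = I$. Put
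\[W(z', a, b, c) = W'(z') \, e_{12}(a) \, e_{21}(b) \, e_{12}(c), \qquad \zeta_0 = (\zeta', 1, 0, -1).\]
Then $g \cdot W(\zeta_0) = I$ as well. Let $P(y,z)$ be the upper left entry of $g(y) W(z)$. We have
\[P(y, \zeta'(y), 1, b, -1) = \bigl(e_{12}(1) \, e_{21}(b) \, e_{12}(-1)\bigr)_{11} = 1 + b.\]
So $P = 1$ and $\partial P / \partial b = 1$ along the graph of $\zeta_0$, which is therefore a continuous section of the submersion $Z \to Y$ of Lemma \ref{lem:spray}. Theorem \ref{thm:oka} gives a homotopy of sections $\zeta_t$ that ends in a holomorphic section $\zeta_1$.

The maps $g_t = g \cdot W(\zeta_t)$ all have upper left entry $1$, and $g_0 = I$. Hence $S(g_t)$ is a null-homotopy of the holomorphic map $S(g_1) \colon Y \to \SL_{r-1}(\C)$. By induction $S(g_1)$ is holomorphically elementary. By \eqref{eq:schur} so is $g_1$, and then so is $g = g_1 \cdot W(\zeta_1)^{-1}$.
\end{proof}

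\section{Factorization for an Arbitrary Bundle}
\label{sec:bundles}

Now $E$ is a holomorphic vector bundle of rank $r$ over a Stein space $X$ of dimension $n$.

\subsection{Passing between $E$ and the Trivial Bundle}
\label{ssec:transfer}

The following lemma is a variant of the construction in \cite[\S 3]{IoK}.

\begin{Lem}\label{lem:frames}
There are functions $f_1, \dots, f_{n+1} \in \O(X)$ with no common zero, and holomorphic bundle maps $A_i \colon X \times \C^r \to E$ and $B_i \colon E \to X \times \C^r$, such that
\[A_i B_i = f_i \Id, \qquad B_i A_i = f_i I.\]
\end{Lem}

\begin{proof}
Let $\Lambda \subset X$ be closed and discrete. By Theorem B there are holomorphic bundle maps $A \colon X \times \C^r \to E$ and $C \colon E \to X \times \C^r$ that are invertible at each point of $\Lambda$. Put $f = \det(CA)$ and $B = \adj(CA)\, C$, where $\adj$ denotes the adjugate matrix. Then $f$ has no zero on $\Lambda$, and $BA = fI$. In a local trivialization of $E$ we also get $AB = A \adj(A) \adj(C)\, C = f \Id$.

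Do this $n+1$ times. At step $i$, let $\Lambda$ consist of one point from each irreducible component of $\{f_1 = \dots = f_{i-1} = 0\}$, which for $i=1$ means $X$. Each step lowers the dimension of the common zero set until that set is empty.
\end{proof}

The next proposition carries factorizations from the trivial bundle to $E$. An extra variable $s$ supplies the divisibility by $f$ that is needed for this.

\begin{Prop}\label{prop:transfer}
Let $(f,A,B)$ be one of the triples of Lemma \ref{lem:frames}. Let $M(x,s) \in \End(E_x)$ depend holomorphically on $(x,s) \in X \times \C$, and suppose that
\[G(x,s) = \Id + s f(x) M(x,s)\]
has determinant $1$ everywhere. Then $x \mapsto G(x,f(x))$ is a finite product of holomorphic automorphisms $\Id + N_j$ of $E$ with $N_j^2 = 0$.
\end{Prop}

\begin{proof}
Consider the matrix $g = I + s BMA$ on the Stein space $X \times \C$. By Sylvester's determinant identity,
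\[\det g = \det(\Id + s MAB) = \det G = 1.\]
Since $g(x,0) = I$, the maps $g(x,ts)$, $0 \le t \le 1$, form a null-homotopy of $g$. Theorem \ref{thm:trivial} gives
\[g = (I + z_1 T_1) \cdots (I + z_L T_L),\]
where $z_j \in \O(X \times \C)$ and the $T_j$ are constant matrices with $T_j^2 = 0$.

Let $p_j(x)$ be the product of the first $j$ factors at $s = 0$. Then $p_0 = p_L = I$, and therefore
\[g = \prod_{j=1}^L p_{j-1} (I + z_j T_j) p_j^{-1} = \prod_{j=1}^L (I + s \nu_j),\]
where
\[\nu_j(x,s) = \frac{z_j(x,s) - z_j(x,0)}{s} \; p_{j-1}(x) \, T_j \, p_{j-1}(x)^{-1}.\]
The matrices $\nu_j$ are holomorphic on $X \times \C$, and $\nu_j^2 = 0$. Expanding the product, subtracting $I$ and cancelling $s$, we find
\begin{equation}\label{eq:expand}
BMA = \sum_{k \ge 1} \ \sum_{j_1 < \dots < j_k} s^{k-1} \nu_{j_1} \cdots \nu_{j_k} \qquad \text{on } X \times \C.
\end{equation}

Now substitute $s = f(x)$ in $M$ and in the $\nu_j$, and put $N_j = A \nu_j B$. These are holomorphic endomorphisms of $E$ over all of $X$. Because $BA = fI$, we have
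\[N_{j_1} \cdots N_{j_k} = f^{k-1} A \, \nu_{j_1} \cdots \nu_{j_k} B\]
for any indices. In particular $N_j^2 = 0$, and \eqref{eq:expand} yields
\[\prod_{j=1}^L (\Id + N_j) = \Id + A (BMA) B = \Id + f^2 M = G(\cdot, f). \qedhere\]
\end{proof}

\subsection{Splitting along a Holomorphic Homotopy}
\label{ssec:splitting}

The following use of interpolation is standard, see \cite[\S 5]{For}.

\begin{Lem}\label{lem:homotopy}
Let $F$ be a null-homotopic special holomorphic automorphism of $E$. Then there is $H(x,t) \in \SL(E_x)$, holomorphic in $(x,t) \in X \times \C$, with $H(\cdot,0) = \Id$ and $H(\cdot,1) = F$.
\end{Lem}

\begin{proof}
The bundle $\SAut(E) \times \C \to X \times \C$ has the dominating spray $(g,t,\xi) \mapsto (g \exp \xi, t)$, where $g \in \SL(E_x)$ and $\xi \in \End^0(E_x)$. Let $F_t$ be a homotopy from $F_0 = \Id$ to $F_1 = F$, and let $\rho \colon \C \to [0,1]$ be a retraction. Then $(x,t) \mapsto (F_{\rho(t)}(x),t)$ is a continuous section whose restriction to $Y' = X \times \{0,1\}$ is holomorphic. Apply Theorem \ref{thm:oka}.
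\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $F = \prod_j (\Id + N_j)$ with all $N_j$ nilpotent, then $\prod_j (\Id + t N_j)$ is a null-homotopy of $F$.

Conversely, let $F$ be null-homotopic. Take $H$ from Lemma \ref{lem:homotopy} and $f_1, \dots, f_{n+1}$ from Lemma \ref{lem:frames}. By Theorem B there are $c_i \in \O(X)$ with $\sum_i c_i f_i^2 = 1$. Put $\tau_0 = 0$ and $\tau_i = c_1 f_1^2 + \dots + c_i f_i^2$, and define
\[G_i(x,s) = H\bigl(x,\tau_{i-1}(x)\bigr)^{-1} H\bigl(x,\tau_{i-1}(x) + s \, c_i(x) f_i(x)\bigr) \in \SL(E_x).\]
For $s = f_i(x)$ the second time argument is $\tau_i(x)$. Hence
\begin{equation}\label{eq:split}
\prod_{i=1}^{n+1} G_i(x,f_i(x)) = H(x,0)^{-1} H(x,1) = F(x).
\end{equation}
Since $H(x,t)^{-1} H(x,t+w)$ equals $\Id$ at $w = 0$, it has the form $\Id + w D(x,t,w)$ with $D$ holomorphic on $X \times \C^2$. So $G_i = \Id + s f_i M_i$, where $M_i = c_i D(\cdot, \tau_{i-1}, s c_i f_i)$ is holomorphic. Proposition \ref{prop:transfer} now factors each term of \eqref{eq:split} as required.
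\end{proof}

\begin{Rem}\label{rem:count}
In \cite{IoK}, a bound on the number of factors in terms of $n$ is obtained by contradiction. Here the factors can be counted. For $r = 2$, Proposition \ref{prop:continuous} uses $16(2m+1)$ of them and the proof of Theorem \ref{thm:trivial} adds $5$. That theorem is applied $n+1$ times with $m = n+1$, so
\[K \le (n+1)(32n + 53).\]
In general the same count gives $K = O(n^2 r^3)$. We have not tried to optimize these numbers.
\end{Rem}

\begin{Rem}\label{rem:nonreduced}
Theorem \ref{thm:main} also holds if $X$ is not reduced. It suffices to extend Theorem \ref{thm:trivial} and Lemma \ref{lem:homotopy}, since the rest of Section \ref{sec:bundles} does not use reducedness.

For Theorem \ref{thm:trivial}, factor $g$ over the reduction and lift the parameters by Theorem B. The quotient of $g$ by the lifted product has reduction $I$. So it maps into the set $\Omega$ from the proof of Lemma \ref{lem:local} and is holomorphically elementary.

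For Lemma \ref{lem:homotopy}, lift $H$ from the reduction to a holomorphic family of endomorphisms $\widetilde H$, and add $(1-t)(\Id - \widetilde H(\cdot,0)) + t (F - \widetilde H(\cdot,1))$. The result has the right values at $t = 0,1$, and its determinant $\delta$ has reduction $1$. Multiply it by the principal value of $\delta^{-1/r}$.
\end{Rem}

\end{document}
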